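\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
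\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A characterization of triangular pairs of matrices with dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be invertible lower triangular matrices over $\K=\R$ or $\C$.
Javaheri found sufficient conditions for every vector with non-zero first
coordinate to have a dense orbit under each of the semigroups
$\langle A^m,B^m:m\ge N\rangle$. We give necessary and sufficient conditions,
valid whenever the diagonals avoid an explicit set of codimension two. Under a
sign condition on the diagonals, which over $\C$ again fails only in
codimension two, the criterion consists of a density condition on the first
diagonal entries, $n-1$ inequalities, and a Lie algebra rank condition. In that
case we also determine exactly when $\langle A,B\rangle$ is topologically
transitive. As an application we obtain a criterion for all orbits of a
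triangular semigroup of affine maps to be dense.
\end{abstract}

\maketitle

\section{Introduction}

An operator on a topological vector space is called \emph{hypercyclic} when one
of its orbits is dense. A single matrix never has this property, so in finite
dimension the interest lies in semigroups with two or more generators.

\begin{definition}
Let $\Gamma$ be a semigroup of invertible linear maps of $\K^n$, where $\K=\R$
or $\C$. A vector $p$ is \emph{hypercyclic} for $\Gamma$ if $\Gamma p$ is dense.
The semigroup is \emph{topologically transitive} if $\Gamma O$ is dense for
every non-empty open set $O$.
\end{definition}

By Baire's theorem, $\Gamma$ is topologically transitive iff its hypercyclic
vectors form a residual set. In that case $\Gamma^{-1}$ is topologically
transitive too.

The commutative case is well understood. Its study began with
Feldman~\cite{Fel}; criteria for a dense orbit and the least number of
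generators, which grows with $n$, can be found in \cite{AM,AyM}.
Javaheri~\cite[Theorem~1.3]{Jav1} showed that two non-commuting matrices are
enough in every dimension. He takes $A$ lower triangular and $B$ diagonal, with
diagonal entries satisfying
\begin{equation}\label{eq:jav}
0<|B_n|<\dots<|B_1|<1<|A_1|<\dots<|A_n|.
\end{equation}
He further assumes that each of the $n$ pairs $(B_1,A_1)$ and
$(B_i/B_1,A_i/A_1)$ generates a dense subsemigroup of $\K$, that the logarithmic
slopes of these pairs decrease strictly with $i$, and that the eigenvector of
$A$ for $A_1$ has no zero entry. His conclusion is that for every $p$ with
$p_1\ne0$ and every $N$, the vectors
$B^{l_n}A^{k_n}\cdots B^{l_1}A^{k_1}p$ with all exponents at least $N$ are dense.

Later he constructed pairs generating a dense subsemigroup of all $n\times n$
matrices~\cite{Jav2}. He also proved that a dense subsemigroup of the triangular
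matrices needs exactly $n+1$ generators~\cite{Jav3}; see \cite{LNV} for dense
subsemigroups of some other solvable groups. For $n\ge2$, then, the dense orbits
of a triangular pair do not come from density of the semigroup in the triangular
group. We know of no earlier necessary and sufficient condition for such a pair
to have dense orbits. The purpose of this paper is to give one.

\subsection*{Notation}
Let $n\ge2$, let $A,B$ be invertible lower triangular $n\times n$ matrices, and
put
\[
\Gamma_N=\langle A^m,B^m:m\ge N\rangle\quad(N\ge1),\qquad
H=\{x:x_1=0\},\qquad \Aa=e_1+H.
\]
We write $M_i$ for the $i$th diagonal entry of $M$. The matrix $\hat M=M/M_1$
acts on $\Aa$ as an affine map, and $\hat\Gamma_N$ is the semigroup of all
$\hat M$ with $M\in\Gamma_N$. A pair $(a,b)$ of scalars is \emph{generating} if
$\{a^kb^l:k,l\ge0\}$ is dense in $\K$; see \cite[\S2]{Jav1} for explicit
criteria. A \emph{polynomial half-space} is a set
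\[
\{x\in\Aa:\ \re(\theta x_i)\ge\varphi(x_2,\dots,x_{i-1})\},
\]
where $2\le i\le n$, $\theta\in\K^*$, and $\varphi$ is a real polynomial in the
real and imaginary parts of its arguments.

Put $\lambda_i=(\ln|A_i|,\ln|B_i|)\in\R^2$, and let $I_0$ be the set of indices
$i$ for which $\lambda_1$ and $\lambda_i$ are linearly dependent. We shall use
two conditions on the diagonals.
\begin{enumerate}
\item[(M)] The function $i\mapsto|A_i|$ is strictly monotone on $I_0$.
\item[(S)] For no $i\ge2$ are $A_i/A_1$ and $B_i/B_1$ both positive real numbers.
\end{enumerate}
Typically $I_0=\{1\}$. Condition (M) fails only on a set of real codimension
two, and so does (S) when $\K=\C$. The hypotheses of \cite{Jav1} imply both.

\begin{definition}\label{def:lie}
Let $\fu$ be the smallest real Lie algebra of matrices that contains
$\log(ABA^{-1}B^{-1})$ and is stable under conjugation by $A$ and $B$. Let $G$
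be the group generated by $\hat A$, $\hat B$ and $\exp\fu$.

Call a triangular matrix $M$ \emph{regular} if $|M_i|\ne|M_j|$ whenever
$\lambda_i\ne\lambda_j$, and \emph{split} if $M_{ij}=0$ whenever
$\lambda_i\ne\lambda_j$. After a triangular change of basis, some regular
element of $\Gamma_1$ is split, and we always work in such a basis. (No change
is needed if $B$ is diagonal with entries of distinct moduli.) For
$\alpha\in\R^2$, let $X_\alpha$ be obtained from a matrix $X$ by keeping only the
entries $(i,j)$ with $\lambda_i-\lambda_j=\alpha$, and put
$\fu_\alpha=\{X_\alpha:X\in\fu\}$.

Let $\cJ$ be the set of components $(\log M_u)_\alpha$ with $\alpha\ne0$. Here
$M$ ranges over those $G$-conjugates of $A$ and of $B$ that satisfy $M_{ij}=0$
whenever $|M_i|\ne|M_j|$, and $M_u$ is the unipotent part of $M$. Finally,
$\fu^+$ (respectively $\fu^-$) is the real Lie algebra generated by $\cJ$,
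$\fu_0$, and all $\fu_\alpha$ for which $\alpha$ has a positive (respectively
negative) coordinate.
\end{definition}

The set $\cJ$ matters only in degenerate cases. It is zero if $A$ and $B$ are
diagonalizable, and also if $|A_i|=|A_j|\iff|B_i|=|B_j|$.

\subsection*{Main results}

\begin{theorem}\label{thm:main}
Let $A,B$ be invertible lower triangular matrices satisfying \textup{(M)}. Every
$p\in\K^n$ with $p_1\ne0$ is hypercyclic for every $\Gamma_N$ if and only if the
following three conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(A_1,B_1)$ is generating.
\item $|A_i|^\tau|B_i|\le1$ for all $i$, where $\tau=-\ln|B_1|/\ln|A_1|$.
\item No orbit of any $\hat\Gamma_N$ in $\Aa$ lies in a polynomial half-space.
\end{enumerate}
If \textup{(S)} holds, then \textup{(iii)} may be replaced by the rank condition
$\fu^+e_1=H$.
\end{theorem}

Topological transitivity does not require the inequalities (ii).

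\begin{theorem}\label{thm:trans}
Assume \textup{(M)} and \textup{(S)}. Then $\langle A,B\rangle$ is topologically
transitive if and only if $(A_1,B_1)$ is generating and
\[
\fu^+e_1=\fu^-e_1=H.
\]
In that case every $\Gamma_N$ is topologically transitive. If moreover
\textup{(ii)} fails, then for all large $N$ the hypercyclic vectors of $\Gamma_N$
form a residual set of Lebesgue measure zero.
\end{theorem}

For diagonals ordered as in \eqref{eq:jav} the answer is simpler, and it does not
refer to a special basis.

\begin{corollary}\label{cor:main}
Suppose that $|A_1|<\dots<|A_n|$, that $|B_i|<|B_1|$ for $i\ge2$, and that
\textup{(S)} holds. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\langle A,B\rangle$ has a dense orbit;
\item $\langle A,B\rangle$ is topologically transitive;
\item $(A_1,B_1)$ is generating and $\fu e_1=H$.
\end{enumerate}
When they hold, every $p$ with $p_1\ne0$ is hypercyclic for every $\Gamma_N$ if
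and only if $|A_i|^\tau|B_i|\le1$ for all $i$.
\end{corollary}

\begin{proof}
Condition (M) is clear. We have $\fu_\alpha e_1=0$ unless
$\alpha=\lambda_i-\lambda_1$ with $i\ge2$, and these vectors have coordinates of
both signs. So $\fu^\pm e_1=\fu e_1$. Apply the two theorems, and
Proposition~\ref{prop:nec} below for (a)$\Rightarrow$(c).
\end{proof}

Thus $B$ need not be diagonal, only one of the $n$ pairs in \cite{Jav1} has to be
generating, and the slopes need only be compared, non-strictly, with the first
one. Unlike \cite{Jav1}, we do not bound the number of powers in a word; in this
generality no bound exists (Section~\ref{sec:problems}).

The method also applies to affine maps, with any finite number of generators.

\begin{theorem}\label{thm:affine}
Let $\Gamma$ be a finitely generated semigroup of invertible affine maps of
$\K^d$ whose linear parts are lower triangular, with diagonal entries
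$\chi_1,\dots,\chi_d$. Suppose that some $\gamma\in\Gamma$ has
$|\chi_i(\gamma)|<1$ for all $i$, and that no $\chi_i(\Gamma)$ is contained in
$(0,\infty)$ or in the closed unit disc. Then every orbit of $\Gamma$ is dense if
and only if $\Gamma$ preserves no non-empty proper real algebraic subset of
$\K^d$.
\end{theorem}

\noindent This extends \cite[Theorem~1.5]{Jav1}. On the real line, with positive
multipliers, orbits may instead fill only a half-line, as shown by Bergelson,
Misiurewicz and Senti~\cite{BMS}.

The main step is Proposition~\ref{prop:chain}. We enlarge a subgroup, one stage
at a time, until the orbit of the semigroup in the corresponding homogeneous
space becomes bounded. The use of drifting unipotent orbits and of normalizers in
that step is adapted from Margulis~\cite{Mar} (see also \cite[\S5.8]{Mor}), and
tangent cones of semigroups are a standard tool~\cite{HHL}. Taking limits of
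products of two large powers is the idea of \cite{Jav1}. The rank argument in
Section~\ref{sec:main} comes from control theory~\cite{Kre}.

\section{Triangular groups}\label{sec:groups}

In this section and the next, $\Gamma$ is any finitely generated semigroup of
invertible lower triangular matrices with $(1,1)$ entry $1$. Algebraic notions
are always taken over $\R$. Let $\Lambda$ be the group generated by $\Gamma$ and
$\bar G$ its Zariski closure. Let $U=\exp\fu$ be the Zariski closure of
$[\Lambda,\Lambda]$, and put $G=\Lambda U$.

We use the following standard facts; see \cite[Ch.~4]{Mor} and
\cite[Chs.~1 and~3]{CG}. The semigroup $\Gamma$ is Zariski dense in $\bar G$, and
$\bar G/U$ is abelian. An algebraic group contains the hyperbolic part $x_h$ and
the unipotent part $x_u$ of each of its elements, together with the one-parameter
groups through them. Rational representations respect these parts. A subgroup of
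$U$ is algebraic iff it is closed and connected, and then its orbits in rational
representations are algebraic sets.

Put $\omega_i(x)=\ln|x_i|$ and $d(x)=\diag(|x_1|,\dots,|x_n|)$ for $x\in G$. We
assume that $\omega_i\ne0$ for $i\ge2$. A \emph{weight} is an integer combination
of the homomorphisms $\omega_i$. Regular and split matrices and the components
$X_\alpha$ are defined as before, with $\omega_i$ in place of $\lambda_i$. When
$\Gamma=\hat\Gamma_N$, we identify a weight with its values at $\hat A$ and
$\hat B$. Then $\omega_i=\lambda_i-\lambda_1$, which is non-zero by (M), and the
notation agrees with Definition~\ref{def:lie}.

\begin{lemma}\label{lem:conj}
Let $U'$ be a unipotent algebraic group normalized by a matrix $c$. Every element
of $U'c$ is $U'$-conjugate to some $uc$, where $u\in U'$ commutes with $c_h$.
\end{lemma}

\begin{proof}
Let $U'_j$ be the lower central series. Suppose the element is $u'uc$, with
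$u'\in U'_j$ and $u$ commuting with $c_h$. Modulo $U'_{j+1}$, conjugation by
$\exp Y\in U'_j$ adds $Y-\Ad(c)Y$ to $\log u'$. The map $I-\Ad(c)$ is invertible
on each eigenspace of $\Ad(c_h)$ with eigenvalue different from $1$. So we can
make $\log u'$ commute with $c_h$ modulo the next term of the series. Absorb this
part into $u$ and continue.
\end{proof}

Applied to the full unipotent triangular group, the lemma shows that a regular
element can be made split. Fix a regular split $g\in\Gamma$ and put
$a=g_h=d(g)$. Let $C$ be the group of split elements of $G$. It is the
centralizer of $a$ in $G$, and it fixes $e_1$.

For $x\in G$ the matrix $xax^{-1}\in Ua$ is diagonalizable, hence $U$-conjugate to
$a$ by Lemma~\ref{lem:conj}. Therefore $G=UC$. Since $c_h=d(c)$ for $c\in C$, all
the matrices $d(x)$ lie in $\bar G$. It follows that a space of matrices
normalized by $C$ is the sum of its weight components; in particular
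$\fu=\bigoplus\fu_\alpha$. By Lemma~\ref{lem:conj} again, every $x\in G$ is
$U$-conjugate to an element with hyperbolic part $d(x)$. So any other regular
element of $\Gamma$ can be made split by conjugating $\Gamma$ by an element of
$U$. This changes neither $G$ nor $\fu^\pm$.

Define
\[
U^s=\exp\bigoplus_{\alpha(g)<0}\fu_\alpha,\qquad
P=\{x\in G:\ x_{ij}=0\text{ whenever }|g_i|<|g_j|\}.
\]
Then $P\cap U=\exp\bigoplus_{\alpha(g)\ge0}\fu_\alpha$, $P=(P\cap U)C$, and
$U=U^s(P\cap U)$. Every $x\in G$ thus has a factorization
\begin{equation}\label{eq:LU}
x=s(x)q(x),\qquad s(x)\in U^s,\quad q(x)\in P.
\end{equation}
This is block Gaussian elimination with respect to the ordered eigenspaces of
$a$, so $q$ is a rational map without poles on $G$. Let $W^u(g)$ and $W^s(g)$ be
the unstable and stable affine subspaces of the fixed point of $g$ in $\Aa$. We
have $Pe_1\subseteq W^u(g)$.

A subgroup $R=QC$ is \emph{standard} if $Q=\exp\fq$ is an algebraic subgroup of
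$U$ that contains $P\cap U$ and is normalized by $C$. Then $R\cap U=Q$. We give
$G/R$ the topology of $U/Q$ and write $o$ for its base point. Since $G/R=U^so$,
the maps $g^k$ converge to $o$ uniformly on compact sets.

It is convenient to embed $G/R$ in a vector space. Let $\xi=\log a$. The space
$\fu\oplus\R\xi$ is invariant under $\Ad\bar G$, and $R$ preserves
$\fq\oplus\R\xi$. Let $w$ span the top exterior power of the latter space, and let
$W$ be the span of the $G$-orbit of $w$. As $\operatorname{ad}\xi$ is invertible
on $\fu/\fq$, the stabilizer of $w$ in $U$ is $Q$. By the
Poincar\'e--Birkhoff--Witt theorem, $W$ is spanned by the vectors
\begin{equation}\label{eq:PBW}
X_1\cdots X_rw,\qquad r\ge0,\quad X_i\in\fu_{\alpha_i}\setminus\fq.
\end{equation}
Here all $\alpha_i(g)<0$. The vectors with $r\ge1$ span the $\bar G$-invariant
subspace $W'=\fu W$, and $W=\R w\oplus W'$. Divide the action by the character of
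$\bar G$ on $W/W'$, and call the resulting representation $\rho$. Then $R$ fixes
$w$, the space $G/R$ is identified with the closed orbit $Uw$, and $\rho(d(x))$
multiplies \eqref{eq:PBW} by $e^{(\alpha_1+\dots+\alpha_r)(x)}$. In particular,
the orbit of a point of $G/R$ under one element, or one one-parameter subgroup, of
$U$ is given by a polynomial. So it is constant or tends to infinity.

\begin{lemma}\label{lem:bounded}
Let $R$ be standard.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Gamma o$ is bounded in $G/R$, then $\fu_\alpha\subseteq\fq$ whenever
$\alpha(\gamma)>0$ for some $\gamma\in\Gamma$.
\item If $\Gamma=\hat\Gamma_N$, then $\Gamma o$ is bounded iff
$\fu^+\subseteq\fq$. Moreover $R^+=\exp(\fu^+)C$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zariski density $\Gamma w$ spans $W$. So $\Gamma o$ is bounded iff
$\rho(\Gamma)$ is a bounded set of operators.

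(a) If $X\in\fu_\alpha\setminus\fq$, then $Xw$ is an eigenvector of
$\rho(d(\gamma))$ with eigenvalue $e^{\alpha(\gamma)}$. Hence $\rho(\gamma)$ has
an eigenvalue of that modulus.

(b) By (a) we may assume that $\fq$ contains every $\fu_\alpha$ for which
$\alpha$ has a positive coordinate. The weights of $W'$ are then non-zero and
have non-positive coordinates.

We first show that $\rho(\Gamma)$ is bounded iff $\rho(\hat A)$ and
$\rho(\hat B)$ are power bounded. Suppose that they are. The operators
$\rho(\hat A^k\hat B^l)$ with $k,l\ge1$ form a bounded set. Since $U$ acts
unipotently and $G/U$ is abelian, they are simultaneously triangular on the
complexification of $W'$, and their diagonal entries have modulus at most a fixed
number less than $1$. After rescaling the basis they are uniform contractions of
$w+W'$, so their products keep bounded subsets of $w+W'$ bounded. Every word is
such a product, up to a power of $\hat B$ on the left and a power of $\hat A$ on
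the right. The converse is clear.

Now let $M$ be a $G$-conjugate of $\hat A$ or $\hat B$ that commutes with $d(M)$,
and let $Y=\log M_u$. Then $\rho(M)$ is power bounded iff $Y$ vanishes on the
fixed space of $\rho(d(M))$. By \eqref{eq:PBW}, this space is spanned by the
orbit of $w$ under the centralizer $G_M$ of $d(M)$ in $G$. So the condition is
that $Y'w=0$ for all $Y'\in\Ad(G_M)Y$. These $Y'$ are exactly the logarithms of
unipotent parts that occur for this generator in the definition of $\cJ$. They
lie in the Lie algebra of $\bar G$, and so do their components. We have
$Y'_\alpha\in\fu$ for $\alpha\ne0$, because $\bar G/U$ is abelian, and
$Y'_0w\in\R w\cap W'=0$. Hence $Y'w=0$ iff $Y'_\alpha\in\fq$ for all
$\alpha\ne0$. This proves the equivalence, and also that $\cJ\subseteq\fu$.

Finally, $C$ preserves $\cJ$ and each $\fu_\alpha$, so it normalizes $\fu^+$. If
$\fu_\alpha\ne0$ and $\alpha(g)\ge0$, then by regularity $\alpha$ is zero or has
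a positive coordinate. So $R^+$ is standard.
\end{proof}

\section{Four lemmas on limit sets}\label{sec:limit}

From now on we also assume that $g$ is \emph{interior}, meaning that $\Gamma$,
$g^{-1}$ and $U$ generate $G$ as a semigroup. A product that involves all the
generators is interior. So is $\hat A^k\hat B^l\in\hat\Gamma_N$ for $k,l\ge N$.

For standard $R$ put $L_R=\cl(\Gamma o)\subseteq G/R$. Let $F$ be a closed
$\Gamma$-invariant subset of $\Aa$, or of $G/R'$ for some standard $R'$. For
$x\in G$ and any point $y$ of the ambient space,
\begin{equation}\label{eq:basic}
Ry\subseteq F\ \text{ and }\ Rxo\subseteq L_R\quad\Longrightarrow\quad
Rxy\subseteq F.
\end{equation}
Indeed, for $r\in R$ there are $\gamma_k\in\Gamma$ and $u_k\to I$ in $U$ with
$u_krx\in\gamma_kR$. Then $u_krxy\in F$, and we let $k\to\infty$.

Let $U=U_0\supseteq U_1\supseteq\cdots$ be the lower central series, and put
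$N_j=QU_j/Q\subseteq G/R$. These sets are closed and $R$-invariant. The natural
map $\pi_j$ from $N_j$ to the vector group $QU_j/QU_{j+1}$ is $R$-equivariant,
and $\pi_j^{-1}(0)=N_{j+1}$. On this vector group $Q$ acts trivially, so $R$ acts
through the abelian group $R/Q$, and $g$ acts as a linear contraction.

\begin{lemma}\label{lem:proper}
Let $Z\subseteq G/R$ be closed with $gZ\subseteq Z$, and let
$Z_\infty=\bigcap_{k\ge0}g^kZ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z$ is unbounded, then $Z_\infty$ contains a point other than $o$.
\item Let $j$ be the largest index such that $K=Z_\infty\cap N_j$ contains a point
other than $o$. If $z_k\in N_j$, the sequence $\pi_j(z_k)$ is bounded, and
$s_kz_k\in Z$ with $s_k\to I$ in $U^s$, then $(z_k)$ is bounded. In particular,
an element of $Q$ that maps $K$ into itself fixes $K$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
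Let $\cO$ be a compact neighborhood of $o$. The set
$D=\cO\setminus g(\operatorname{int}\cO)$ is compact and omits $o$. For $z\ne o$
there is a least integer $m(z)$ with $g^{m(z)}z\in\cO$. This point lies in $D$,
and $m(z)\to\infty$ as $z\to\infty$. Taking $z\to\infty$ in $Z$ gives (a).

In (b), suppose that $z_k\to\infty$ along a subsequence. We may assume that
$g^{m(z_k)}z_k\to z\in D\cap N_j$. Then $\pi_j(z)=0$. Also
$g^{m(z_k)}s_kz_k\to z$, so $z\in Z_\infty\cap N_{j+1}$, contrary to the choice
of $j$. If $v\in Q$ maps $K$ into itself and $z\in K$, then $\pi_j(v^kz)$ is
constant. So $(v^kz)$ is bounded, hence constant.
\end{proof}

\begin{lemma}\label{lem:start}
If $L_R$ is unbounded, then it contains a $P$-orbit other than $\{o\}$.
\end{lemma}

\begin{proof}
Take $Z=L_R$, and let $j$ and $K$ be as in Lemma~\ref{lem:proper}. Note that
$gK=K$. We show that $PK=K$.

\emph{Step 1: $q(\gamma)K\subseteq K$ for $\gamma\in\Gamma$.} Write $\gamma=sq$ as
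in \eqref{eq:LU}, let $z\in K$, and put
\[
s_k=g^ksg^{-k},\qquad z_k=g^kqg^{-k}z.
\]
Then $s_k\to I$, $s_kz_k=g^k\gamma g^{-k}z\in g^kL_R$, and
$\pi_j(z_k)=\pi_j(qz)$. So $(z_k)$ is bounded.

Since $q\in P$, the entries of $g^kqg^{-k}q^{-1}\in U$ are finite sums of terms
$b\,k^m\zeta^k$ with $|\zeta|\ge1$. As $\rho$ is polynomial on $U$, the same is
true of the coordinates of $z_k$ in $W$. In a bounded sum of this kind only terms
with $m=0$ and $|\zeta|=1$ survive. Hence $(z_k)$ is almost periodic, and a
subsequence tends to $z_0=qz$. Thus $qz\in Z_\infty\cap N_j=K$.

\emph{Step 2.} Let $\Sigma\subseteq P$ be the semigroup generated by $g^{-1}$ and
$q(\Gamma)$, so that $\Sigma K\subseteq K$. Since $g$ is interior, $\Sigma U=G$.
So for each $\sigma\in\Sigma$ there is $\sigma'\in\Sigma$ with
$\sigma\sigma'\in P\cap U$. By Lemma~\ref{lem:proper} this product fixes $K$
pointwise, whence $\sigma K=K$. Therefore the group $P_1$ generated by $\Sigma$
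preserves $K$, and $P=P_1(P\cap U)$. The Zariski closure $Q_1$ of $P_1\cap U$
fixes $K$ pointwise. It remains to prove that $Q_1=P\cap U$.

\emph{Step 3.} For $x,y\in\Gamma$, both $q(xy)^{-1}q(x)q(y)$ and the commutator of
$q(x)$ and $q(y)$ lie in $P_1\cap U$. By Zariski density they lie in $Q_1$ for all
$x,y\in G$. Since $q$ is the identity on $P$, the group $Q_1$ contains $[P,P]$,
and $x\mapsto q(x)Q_1$ is a homomorphism from $G$ to the abelian group $P/Q_1$.
Hence $q([\Lambda,\Lambda])\subseteq Q_1$. By Zariski density again,
$P\cap U=q(U)\subseteq Q_1$.
\end{proof}

\begin{definition}
For standard subgroups $R\subsetneq R'$, with Lie algebras $\fq$ and $\fq'$ as
above, write $R\to R'$ if one of the following holds:
\begin{enumerate}
\item[(A)] $R'o\subseteq L_R$ in $G/R$;
\item[(B)] $\fq'=\fq\oplus\R X$, where $X$ normalizes $\fq$, the group $C$ acts on
$\fq'/\fq$ by positive scalars, and $\exp(tX)o\in L_R$ for all $t\ge0$.
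\end{enumerate}
\end{definition}

In case (B) we have $R'=R\exp(\R X)$, and $R\exp(tX)o\subseteq L_R$ for $t\ge0$.

\begin{lemma}\label{lem:transport}
Let $R\to R'\subseteq R''$, with $R''$ standard. If $L_{R''}$ contains an
$R$-orbit other than $\{o\}$, then it contains an $R'$-orbit other than $\{o\}$.
\end{lemma}

\begin{proof}
Let $Z=\{z\in G/R'':Rz\subseteq L_{R''}\}$. This set is closed and $R$-invariant,
and it contains a point $z\ne o$. In case (A) it is $R'$-invariant by
\eqref{eq:basic}.

In case (B), \eqref{eq:basic} gives $\exp(tX)Z\subseteq Z$ for $t\ge0$. We need a
point $z'\ne o$ with $\exp(\R X)z'\subseteq Z$. If $\exp(\R X)$ fixes a point of
$Z\setminus\{o\}$, we are done. Otherwise let $\cO$ be a compact neighborhood of
$o$. For large $k$, the trajectory $\exp(tX)g^kz$ starts inside $\cO$ and reaches
$\partial\cO$ at a first time $t_k>0$. Since $g^kz\to o$ and $\exp(\R X)$ fixes
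$o$, we have $t_k\to\infty$. Any limit point $z'$ of $\exp(t_kX)g^kz$ will do.
\end{proof}

\begin{lemma}\label{lem:extend}
If $L_R$ contains an $R$-orbit other than $\{o\}$, then $R\to R'$ for some $R'$.
\end{lemma}

\begin{proof}
The set $Z=\{z:Rz\subseteq L_R\}$ is closed and $R$-invariant. By
Lemma~\ref{lem:proper}(b), it contains a point $uo\ne o$, with $u\in U$, that is
fixed by $Q$. Then $u$ lies in the normalizer $N_U(Q)$. Let
\[
S=\{vQ\in N_U(Q)/Q:\ vo\in Z\}.
\]
By \eqref{eq:basic}, $S$ is a closed subsemigroup of the Lie group $N_U(Q)/Q$, and
it is normalized by $R$. Its tangent cone
\[
\fw=\{X:\exp(tX)\in S\text{ for all }t\ge0\}
\]
is closed and $R$-invariant, and it is convex by the Lie product formula. It is
not zero. Indeed, $g^kug^{-k}Q=\exp X_k\in S$ with $0\ne X_k\to0$, and taking
powers shows that every limit point of $X_k/\|X_k\|$ belongs to $\fw$.

If $\fw\cap(-\fw)\ne0$, this is the Lie algebra of the group $S\cap S^{-1}$. Its
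preimage $\fq'$ in $\fu$ gives a step of type (A). Otherwise $\fw$ is a pointed
cone, on which $R$ acts through the abelian group $R/Q$. An invertible linear map
preserving such a cone has an eigenvector in it with positive eigenvalue, by
Brouwer's theorem. Intersecting the cone with eigenspaces finitely many times, we
find a common eigenvector of $R$ in $\fw$. It gives a step of type (B).
\end{proof}

\begin{proposition}\label{prop:chain}
Suppose that for every $i\ge2$ some $\gamma\in\Gamma$ has
$\gamma_i\notin(0,\infty)$. Then there is a standard subgroup $R$ such that $L_R$
is compact and
\[
Re_1\subseteq F:=\cl\bigl(\Gamma W^u(g)\bigr).
\]
In particular, if $\Gamma=\hat\Gamma_N$, \textup{(S)} holds and $\fu^+e_1=H$, then
$\Gamma W^u(g)$ is dense in $\Aa$.
\end{proposition}

\begin{proof}
Dimensions increase at each step, so there is a chain
$P=R_0\to R_1\to\dots\to R_m=R$ that cannot be continued. Suppose that $L_R$ is
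unbounded. By Lemma~\ref{lem:start} it contains a $P$-orbit other than $\{o\}$.
Applying Lemma~\ref{lem:transport} $m$ times, we see that it contains an $R$-orbit
other than $\{o\}$. Then Lemma~\ref{lem:extend} continues the chain, a
contradiction.

We prove $R_ke_1\subseteq F$ by induction on $k$. For $k=0$ this follows from
$Pe_1\subseteq W^u(g)$. A step of type (A) preserves the inclusion, by
\eqref{eq:basic}. Consider a step of type (B), from $\fq$ to $\fq'$. The map
$X\mapsto Xe_1$ induces a $C$-equivariant surjection
$\fq'/\fq\to\fq'e_1/\fq e_1$. If the target were non-zero, it would be a real line
occurring as a subquotient of $H$, on which $C$ acts by positive scalars. By the
Jordan--H\"older theorem some $c\mapsto c_i$, with $i\ge2$, would be positive on
$C$, hence on $G=UC$. This is excluded. So the closed connected orbits
$R_ke_1=Qe_1$ and $R_{k+1}e_1=Q'e_1$ have the same dimension, and they coincide.

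In the last assertion, Lemma~\ref{lem:bounded}(b) gives $\fq e_1=H$. The orbit
$Qe_1$ is then open and closed in $\Aa$.
\end{proof}

When $g$ is a contraction of $\Aa$, the obstruction can be described without any
assumption on signs.

\begin{proposition}\label{prop:half}
If $|g_i|<1$ for all $i\ge2$, then $L=\cl(\Gamma e_1)$ either equals $\Aa$ or lies
in a polynomial half-space.
\end{proposition}

\begin{proof}
Suppose $L\ne\Aa$. After discarding the last few coordinates, we may assume that
the projection of $L$ to the first $n-1$ coordinates is dense. Put
\[
\Sigma=\{v\in\K:\ e_1+x_nv\,e_n\in L\text{ for all }x\in G\},\qquad c=g_n.
\]
Applying $\Gamma$ gives $L+\Sigma e_n\subseteq L$. Thus $\Sigma$ is a closed
additive semigroup, $\Sigma\ne\K$, and $c\Sigma=\Sigma$. There are arbitrarily
large $k$ with $c^k/|c|^k$ close to $1$, and integer multiples of the
corresponding $c^kv$ approximate any positive multiple of $v$. So $\Sigma$ is a
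convex cone. Let $\ell=\Sigma\cap(-\Sigma)$. Choose $\theta$ with $|\theta|=1$
such that $\re(\theta v)$ vanishes on $\ell$ and is positive on
$\Sigma\setminus\ell$.

Suppose that $L$ lies in no polynomial half-space. Then it contains points
$e_1+y_k+t_ke_n$, with $y_k$ in the span of $e_2,\dots,e_{n-1}$, such that
\[
\re(\theta t_k)<-k\,(1+\|y_k\|^2)^k.
\]
After translating by $\ell e_n$, we may assume that $t_k\perp\ell$. Choose
$m_k\to\infty$ with $|c|<|c^{m_k}t_k|\le1$. For some $\varepsilon>0$ we have
\[
\|g^{m_k}y_k\|=O\bigl(|c|^{\varepsilon m_k}\|y_k\|\bigr)
=O\bigl(|t_k|^{-\varepsilon+1/(2k)}\bigr)\longrightarrow0.
\]
Let $v$ be a limit point of $c^{m_k}t_k$. Then $v\ne0$, $v\perp\ell$, and
$e_1+ve_n\in L_\infty=\bigcap_kg^kL$.

If $e_1+v'e_n\in L_\infty$ and $\gamma\in\Gamma$, then
\[
g^k\gamma g^{-k}(e_1+v'e_n)=g^k\gamma e_1+\gamma_nv'e_n\longrightarrow
e_1+\gamma_nv'e_n,
\]
and the limit is again in $L_\infty$. As $g$ is interior and
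$g^{-1}L_\infty=L_\infty$, we conclude that $v\in\Sigma\setminus\ell$. Now
$\Sigma/\ell$ is a non-zero pointed cone invariant under multiplication by $c$,
which forces $c>0$. But then $\re(\theta v)\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:trans}}\label{sec:trans}

We return to the pair $A,B$ and assume (M). We begin with two obstructions,
neither of which requires (S).

\begin{proposition}\label{prop:nec}
If $(A_1,B_1)$ is not generating, or if $\fu^+e_1\ne H$, then
$\langle A,B\rangle$ has no dense orbit.
\end{proposition}

\begin{proof}
The first case is seen on the first coordinate. In the second, let $R=G$ if
$\fu e_1\ne H$, and $R=R^+$ otherwise. In either case $\fq e_1\ne H$. Discarding
the last few coordinates, we may assume that $\fq e_1$ is still a proper subspace
of $H$, but projects onto the coordinates $2,\dots,n-1$. Let
$\ell=\{t:te_n\in\fq e_1\}$, a proper real subspace of $\K$.

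The orbit $Qe_1=Re_1$ projects submersively onto the coordinates $2,\dots,n-1$,
and its fibers are cosets of $\ell e_n$. For $x\in\Aa$ let $f(x)$ be the distance
from $x$ to the fiber that lies in $x+\K e_n$. Then $f$ is continuous,
\[
f(rx)=|r_n|\,f(x)\qquad(r\in R),
\]
and $f(x)-\operatorname{dist}(x_n,\ell)$ is bounded when $x_2,\dots,x_{n-1}$ are
bounded.

Suppose $R=G$. The map $x\mapsto(|x_1|,f(x/x_1))$ is a continuous surjection of
$\K^n\setminus H$ onto $(0,\infty)\times[0,\infty)$. It takes an orbit either into
$(0,\infty)\times\{0\}$ or into a coset of a subgroup of $(0,\infty)^2$ with two
generators. Neither set is dense.

Suppose $R=R^+$ and $\fu e_1=H$. Then $\K e_n\subseteq\fu_{\omega_n}e_1$, so
$\fu_{\omega_n}\not\subseteq\fu^+$. Hence $|\gamma_n|\le1$ for all
$\gamma\in\hat\Gamma_1$. By Lemma~\ref{lem:bounded}(b) we can write $\gamma=ur$,
with $r\in R$ and $u$ in a fixed compact subset of $U$. Fix $x\in\Aa$; then
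$f(rx)\le f(x)$. If the coordinates $2,\dots,n-1$ of $\gamma x$ lie in the unit
ball, those of $rx=u^{-1}\gamma x$ are bounded, and the last coordinates of
$\gamma x$ and $rx$ differ by a bounded amount. So $(\gamma x)_n$ is at bounded
distance from $\ell$. Thus no orbit is dense even in $\Aa$.
\end{proof}

\begin{proposition}\label{prop:null}
Suppose that $(A_1,B_1)$ is generating and $|A_i|^\tau|B_i|>1$ for some $i$. For
all large $N$, almost no vector is hypercyclic for $\Gamma_N$.
\end{proposition}

\begin{proof}
Put $\kappa=\ln(|A_i|^\tau|B_i|)/(1+\tau)>0$ and
$\Omega=\{y:1<|y_1|<2,\ |y_i|<1\}$. Let $D\subseteq\K^n\setminus H$ be compact.
If a word $\gamma$ with $k$ letters $A$ and $l$ letters $B$ maps a point of $D$
into $\Omega$, then $k=\tau l+O(1)$. Hence $|\gamma_i|^{-1}=O(e^{-\kappa(k+l)})$.
Integrating first in the $i$th coordinate, we find that $D\cap\gamma^{-1}\Omega$
has measure $O(e^{-\kappa(k+l)})$.

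In a word of $\Gamma_N$, any $N$ consecutive positions contain at most one change
of letter. So there are at most $2(N+1)^{m/N+1}$ such words of length $m$. If
$\ln(N+1)<\kappa N$, the Borel--Cantelli lemma shows that almost every point of
$D$ is mapped into $\Omega$ by only finitely many words.
\end{proof}

For the converse statements we need two special words. Let $V$ be the span of the
$e_i$ with $i\in I_0$. For a triangular matrix $M$, let
$D_M=\diag(M_i)_{i\in I_0}$, acting on $V$. Let $T$ be the closed subgroup of
$\mathrm{GL}(V)$ generated by $D_A$ and $D_B$.

\begin{lemma}\label{lem:words}
Suppose that $(A_1,B_1)$ is generating. For every $N$ there are regular words
$g=A^kB^l$ and $h=A^{k'}B^{l'}$, with $k,l,k',l'\ge N$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $i,j\in I_0$ and $i>j$, then $|g_i|<|g_j|$ and $|h_i|>|h_j|$;
\item if $i\notin I_0$ and $j\in I_0$, then $\ln|g_i/g_j|$ and $\ln|h_i/h_j|$ both
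have the sign of the non-zero number $\ln(|A_i|^\tau|B_i|)$;
\item every $t\in T$ is a limit of matrices $D_g^mD_h^{m'}$ with $m,m'\to\infty$,
and $t\mapsto t_1$ maps $T$ onto $\K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the pair is generating, $\tau$ is positive and irrational. The set $I_0$
consists of the $i$ with $\lambda_i\cdot(\tau,1)=0$. For these $i$ we have
$\lambda_i=\nu_i\lambda_1$, where $\nu_i$ is strictly monotone in $i$ by (M).

Let $k/l$ and $k'/l'$ be consecutive convergents of $\tau$. If they are far enough
along, then $g$ and $h$ are regular and (b) holds. The convergents lie on opposite
sides of $\tau$, so $|g_1|$ and $|h_1|$ lie on opposite sides of $1$. After
interchanging $g$ and $h$ if necessary, (a) holds.

On $T$ we have $|t_i|=|t_1|^{\nu_i}$. So $t\mapsto t_1$ is a proper homomorphism
with dense image, hence onto, and $T/\langle D_h\rangle$ is compact. Since
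$kl'-k'l=\pm1$, the image of $D_g$ generates a dense subgroup of this compact
group. Hence its powers $D_g^m$ with $m\ge m_0$ are dense there for every $m_0$.
Finally, if $D_g^mD_h^{m'}$ converges and $m\to\infty$, then $m'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Passing to $(A^{-1},B^{-1})$ interchanges $\fu^+$ and $\fu^-$. So necessity
follows from Proposition~\ref{prop:nec}. The last assertion will follow from
Proposition~\ref{prop:null}.

Assume the conditions, fix $N$, and take $g,h$ from Lemma~\ref{lem:words}.
Applying Proposition~\ref{prop:chain} to $\hat g$ and to $\hat h^{-1}$, we see
that $\hat\Gamma_NW^u(\hat g)$ and $\hat\Gamma_N^{-1}W^s(\hat h)$ are dense in
$\Aa$. Let $O,O'\subseteq\Aa$ and $J,J'\subseteq\K^*$ be non-empty open sets.
Choose $\gamma,\gamma'\in\Gamma_N$ such that $\hat\gamma O$ contains a point
$x\in W^s(\hat h)$ and $\hat\gamma'^{-1}O'$ contains a point $y\in W^u(\hat g)$.

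Let $E\subseteq H$ be the expanding subspace of $\hat h$, and $E'\subseteq H$ the
contracting subspace of $\hat g$. For each $i\ge2$ we have $|h_i|>|h_1|$ or
$|g_i|<|g_1|$. So $E$ or $E'$ contains a vector whose first non-zero coordinate is
the $i$th, and therefore $E+E'=H$.

As $m,m'\to\infty$, the points $\hat h^{m'}x$ and $\hat g^{-m}y$ remain bounded.
The set $\hat h^{m'}\hat\gamma O$ contains larger and larger balls of
$\hat h^{m'}x+E$ about $\hat h^{m'}x$. Likewise $\hat g^{-m}\hat\gamma'^{-1}O'$
contains larger and larger balls of $\hat g^{-m}y+E'$. So the two sets meet for
all large $m$ and $m'$. By Lemma~\ref{lem:words}(c) we can choose such $m,m'$ so
that the word $M=\gamma'g^mh^{m'}\gamma$ also satisfies $M_1J\cap J'\ne\emptyset$.
Then $M(JO)$ meets $J'O'$. Every non-empty open subset of $\K^n$ contains a set
of the form $JO$, so $\Gamma_N$ is topologically transitive.
\end{proof}

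\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Condition (iii) is clearly necessary. Conditions (i), (ii) and $\fu^+e_1=H$ are
necessary by Propositions~\ref{prop:nec} and~\ref{prop:null}.

Conversely, assume (i) and (ii), fix $N$, and take $g,h$ from
Lemma~\ref{lem:words}. Then $|g_i|<|g_1|$ for all $i\ge2$. Conjugating by an
element of $U$, we may assume that $g$ is split, so that $W^u(\hat g)=\{e_1\}$.
(Such a conjugation permutes the polynomial half-spaces.) If (iii) holds, we use
Proposition~\ref{prop:half}. If (S) holds and $\fu^+e_1=H$, we use
Proposition~\ref{prop:chain}. In both cases
\begin{equation}\label{eq:dense}
\hat\Gamma_Ne_1\text{ is dense in }\Aa.
\end{equation}
Let $p_1\ne0$ and $F=\cl(\Gamma_Np)$. By \eqref{eq:dense}, it suffices to prove
that $\K^*e_1\subseteq F$.

\emph{Limits of $g^mh^{m'}$.} Write $h=vh'v^{-1}$ with $v\in U$ and $h'$ split,
and let $\Pi$ be the coordinate projection onto $V$. We claim that
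\begin{equation}\label{eq:limit}
D_g^mD_h^{m'}\to t\in T,\quad m,m'\to\infty\qquad\Longrightarrow\qquad
g^mh^{m'}\to t\,\Pi v^{-1}.
\end{equation}
Along such a sequence $m$ and $m'$ are comparable, and $|g_i^mh_i^{m'}|$ is
bounded above and below for $i\in I_0$. The matrix $g^mvh'^{m'}$ is lower
triangular, and its $(i,j)$ entry is $O(m^{2n}|g_i|^m|h_j|^{m'})$. If
$i=j\in I_0$, the entry equals $g_i^mh_i^{m'}$. For all other $i\ge j$, the
quantity $|g_i|^m|h_j|^{m'}$ decays exponentially by Lemma~\ref{lem:words} and
(ii). Indeed, it is comparable to
\[
\begin{cases}
|g_i/g_j|^m&\text{if }j\in I_0,\\
|h_j/h_i|^{m'}&\text{if }i\in I_0,\ j\notin I_0,\\
|g_i/g_1|^m\,|h_j/h_1|^{m'}&\text{if }i,j\notin I_0.
\end{cases}
\]
This proves \eqref{eq:limit}.

Let $Z=\{z\in V:z_1\ne0,\ Tz\subseteq F\}$. By \eqref{eq:limit} and
Lemma~\ref{lem:words}(c), the map $\Pi v^{-1}$ sends $F\setminus H$ into $Z$. So
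$Z$ is non-empty and $T$-invariant. Our goal is to show that $e_1\in Z$, which is
immediate if $I_0=\{1\}$.

\emph{A unipotent semigroup.} Let $S$ be the semigroup of all unipotent lower
triangular maps $s$ of $V$ with $sZ\subseteq Z$. It is normalized by $T$. For
$\gamma\in\Gamma_N$ it contains
\[
s_\gamma=(\Pi v^{-1}\gamma)|_V\,D_\gamma^{-1},\qquad\text{and}\qquad
s_\gamma e_1=\Pi v^{-1}\hat\gamma e_1.
\]
By \eqref{eq:dense}, $Se_1$ is dense in $\Aa\cap V$.

We show that $S$ has interior points in its Zariski closure $\bar S$, a connected
unipotent group. The homomorphism $t\mapsto\ln|t_1|$ maps the Lie group $T$ onto
$\R$, and the exponents $\nu_i$ are strictly monotone. So $T$ has a one-parameter
subgroup $\delta_t$ such that, for each $s\in S$, the smooth curve
$s(t)=\delta_ts\delta_t^{-1}$ in $S$ tends to $I$ as $t\to+\infty$.

Consider all maps $\Psi(t_1,\dots,t_r)=s_1(t_1)\cdots s_r(t_r)$ with $s_i\in S$.
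Choose one of them, $\Phi$, and a point at which its rank is the largest possible.
Let $\fh$ be the image of $d\Phi\,\Phi^{-1}$ at that point. Applying maximality to
the product $\Psi\Phi$, in independent variables, shows that $\Psi^{-1}d\Psi$
always takes values in $\fh$. These values span $\fh$, as one sees by taking
$\Psi=\Phi$. Replacing $\Psi$ by $\Psi\cdot s(t)$ shows that $\fh$ is invariant
under $\Ad(s^{-1})$ for all $s\in S$. So $\fh$ is an ideal in the Lie algebra of
$\bar S$. Each curve $s(t)$ is constant modulo $\exp\fh$ and tends to $I$, whence
$S\subseteq\exp\fh$. Thus $\exp\fh=\bar S$, and the image of $\Phi$ has interior
points in $\bar S$.

\emph{Conclusion.} The orbit $\bar Se_1$ is closed and dense in $\Aa\cap V$, so
$\bar S$ acts transitively there. For $y\in\Aa\cap V$ the set $S^{-1}y$ therefore
has interior points, and it meets $Se_1$. It follows that $Se_1=\Aa\cap V$.

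Take $z\in Z$ with $z_1=1$. If $z\ne e_1$, let $j\ge2$ be the first index with
$z_j\ne0$, and choose $s\in S$ with $se_1=e_1-z_je_j$. Since $s$ is unipotent and
lower triangular, the coordinates $2,\dots,j$ of $sz\in Z$ vanish. After finitely
many such steps we reach $e_1\in Z$. Hence $\K^*e_1=Te_1\subseteq F$. \qed

\section{Explicit examples}\label{sec:examples}

For generic diagonals the rank conditions can be read off from the zero pattern of
$A$. Write $j\prec i$ if there is a chain $j=j_0<\dots<j_r=i$, with $r\ge1$, such
that $A_{j_sj_{s-1}}\ne0$ for $1\le s\le r$.

\begin{proposition}\label{prop:graph}
Let $B$ be diagonal. Suppose that the $|A_i|$ are distinct, the $|B_i|$ are
distinct, and the differences $\lambda_i-\lambda_j$ with $i>j$ are distinct. If
$\K=\C$, suppose also that $A_i/A_j$ and $B_i/B_j$ are not both real when
$i\ne j$. Then $\fu^+e_1=H$ iff for every $i\ge2$ there is $j\prec i$ with
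$|A_i|>|A_j|$ or $|B_i|>|B_j|$. The same holds for $\fu^-$ with the inequalities
reversed.
\end{proposition}

\begin{proof}
Here $\cJ$ and $\fu_0$ vanish, and $C$ consists of diagonal matrices. Each
$\fu_\alpha$ is a $C$-invariant real subspace of some line $\K E_{ij}$, where
$E_{ij}$ is a matrix unit. So it is zero or the whole line. Thus $\fu$ is the
$\K$-span of the $E_{ij}$ over a transitive relation, and $U=I+\fu$. Since
$\hat A\in UC$, the relation contains $\prec$. It equals $\prec$, because the
invertible matrices supported on $\prec$ and the diagonal form a group containing
$A$ and $B$.

Consequently $e_i\in\fu^+e_1$ iff there is a chain $1=i_0\prec\dots\prec i_r=i$ in
which each $\lambda_{i_s}-\lambda_{i_{s-1}}$ has a positive coordinate. The
criterion follows by induction on $i$.
\end{proof}

If \eqref{eq:jav} also holds, both rank conditions say only that every row of $A$
after the first has a non-zero entry off the diagonal. The next example is at the
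opposite extreme, with a Jordan block and discrete groups of ratios.

\begin{example}\label{ex:jordan}
Let $(a,b)$ be generating with $|a|>1$. Put $\zeta=1$ if $\K=\R$ and
$\zeta=\sqrt{-1}$ if $\K=\C$. Let $J$ have ones on the subdiagonal and zeros
elsewhere, and let
\[
A=a\bigl(\diag(1,-2,\dots,-2)+J\bigr),\qquad
B=b\,\diag(1,\zeta/2,\dots,\zeta/2).
\]
Then $I_0=\{1\}$, and (S) holds. The linear parts of $\hat A$ and $\hat B$
commute, so $U$ consists of translations of $\Aa$. The space $\fu e_1$ contains a
vector with non-zero second coordinate and is invariant under $J$ and under
multiplication by $\zeta$. Hence it equals $H$. As
$\lambda_i-\lambda_1=(\ln2,-\ln2)$ for $i\ge2$, we have $\fu^\pm=\fu$.

So $\langle A,B\rangle$ is always topologically transitive. Since
$|A_i|^\tau|B_i|=2^{\tau-1}$ for $i\ge2$, all vectors outside $H$ are hypercyclic
for all $\Gamma_N$ exactly when $\tau<1$. Over $\R$ one may take $a=-3$ and
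$b=1/2$.
\end{example}

\section{Affine maps}\label{sec:affine}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The condition is obviously necessary. For the converse, identify $\K^d$ with
$\Aa\subseteq\K^{d+1}$, so that $\Gamma$ is as in Section~\ref{sec:groups}. A
product $g'$ of all the generators, with suitable positive exponents, is regular.
Let $\gamma$ be the given contraction. For large $m$, the element $g=\gamma^mg'$
is regular and interior, and $|g_i|<1$ for $i\ge2$. Conjugate so that $g$ is
split; then $W^u(g)=\{e_1\}$.

The orbit $Ue_1=Ge_1$ is an invariant algebraic set, so it equals $\Aa$. Thus
$\sum_{i\ge2}\fu_{\omega_i}e_1=H$. Let $R$ be given by
Proposition~\ref{prop:chain}. Each $\omega_i$ with $i\ge2$ is positive somewhere
on $\Gamma$, so $\fq e_1=H$ by Lemma~\ref{lem:bounded}(a). Hence $\Gamma e_1$ is
dense. Every orbit closure contains $e_1$, the attracting fixed point of $g$.
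\end{proof}

\section{Further remarks and open problems}\label{sec:problems}

In the following examples $n=2$, $\K=\R$, the pair $(A_1,B_1)$ is generating, and
$\Aa$ is identified with $\R$.

\subsection*{The two hypotheses}
Let $\hat A(x)=1-x$ and $\hat B(x)=-x$. Conditions (S) and (i)--(iii) hold, and
$\fu^\pm e_1=H$, but all orbits in $\Aa$ are discrete. So (M) cannot be omitted
from Theorem~\ref{thm:main} or Theorem~\ref{thm:trans}. The maps
$\hat A(x)=2x+1$ and $\hat B(x)=x/2$ satisfy the rank conditions but preserve
$[0,\infty)$. So (S) cannot be omitted where it is used. We have not settled the
remaining cases.

\begin{problem}
Characterize the topologically transitive triangular pairs that violate
\textup{(M)} or \textup{(S)}.
\end{problem}

\subsection*{The number of powers}
In Example~\ref{ex:jordan} we have $\hat A(x)=1-2x$ and $\hat B(x)=x/2$. If a word
$\gamma$ contains $r$ powers of $A$, then $3\hat\gamma(0)$ is a sum of at most
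$2r$ numbers $\pm2^m$. The set of such sums has countable closure. So the bound on
the number of powers in \cite{Jav1} does not extend to Theorem~\ref{thm:main}.

\subsection*{A single value of $N$}
Condition (ii) is not necessary if one asks only about $\Gamma_1$. Take the same
example with $1<\tau<2$. The words $AB$ and $BA$ act on $\Aa$ as $x\mapsto1-x$ and
$x\mapsto\frac12-x$, and they can move any point into $[0,1]$. From there, repeat
the following round: apply $AB$ if $x>\frac12$, and then apply $A$. The point
stays in $[0,1]$, and each round multiplies the modulus of the first coordinate by
at least $|a|^{2-\tau}>1$.

Now $|ab|<1$, and the positive powers of $a$ are dense in the compact group
$\R^*/\langle ab\rangle$. So for any $m$, a suitable large number of rounds
followed by a suitable word $B^m(AB)^j$ brings the first coordinate as close as we
like to a prescribed non-zero value, with $x\in[0,2^{-m}]$. Hence the orbit
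closure of any vector outside $H$ contains $\R^*e_1$. By
Theorem~\ref{thm:affine}, every such vector is hypercyclic for $\Gamma_1$.

On the other hand, let $\tau>7$. The words with $k$ letters $A$ and $l$ letters
$B$, where $k=\tau l+O(1)$, number $\binom{k+l}{l}=O(2^{0.6(k+l)})$, while
$2^{l-k}=O(2^{-0.75(k+l)})$. The proof of Proposition~\ref{prop:null} then shows
that almost no vector is hypercyclic for $\Gamma_1$.

\begin{problem}
For which topologically transitive triangular pairs violating \textup{(ii)} is
every vector outside $H$ hypercyclic for $\langle A,B\rangle$?
\end{problem}

\end{document}
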